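# Optimal Approximation for Max-Sum Diversification with Knapsack Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Max-sum diversification asks for a feasible set $S$ maximizing $f(S)+D(S)$, where $f$ is a monotone submodular quality function and $D$ is the sum of pairwise distances. For metric distances, a tight $1/2$-approximation is known under cardinality and matroid constraints. Borodin, Jain, Lee and Ye left the case of a knapsack constraint open. We resolve it with a randomized polynomial-time algorithm whose output has expected value at least $(1-1/e)f(O)+\frac12D(O)$ for every feasible set $O$. Each coefficient is optimal under standard hardness assumptions, and the guarantee strengthens the known one even for a cardinality constraint. For a matroid together with any constant number of knapsack constraints, we obtain the same guarantee up to a factor $1-\varepsilon$. For distances of negative type, the coefficient of $D(O)$ improves to $1-\varepsilon$.

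## 1 Introduction

Many selection tasks call for items that are both useful and different from one another. Examples include search results, document summaries and facility locations. A standard model measures usefulness by a monotone submodular function $f$, and variety by the *dispersion*
$$D(S)=\sum_{\{u,v\}\subseteq S}d(u,v)$$
with respect to a distance $d$ (Gollapudi & Sharma, 2009; Borodin et al., 2017). Maximizing $\varphi=f+D$ over feasible sets is the *max-sum diversification* problem (MSD). In many applications the items have different prices, and feasibility is determined by a budget.

**Example 1.1.** An agency chooses sites for air-quality monitors. Site $u$ costs $c(u)$, and $f(S)$ counts the residents living near a site in $S$. To sample different conditions, the agency also wants the sites to be far apart. It maximizes $f(S)+\lambda D(S)$ subject to $c(S)\le B$. The weight $\lambda$ can be absorbed into $d$.

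Borodin et al. (2017) gave a $1/2$-approximation for metric MSD under a cardinality or matroid constraint, and asked whether their results extend to a knapsack constraint. Their theory leaves two gaps. First, its analyses compare solutions of equal size, whereas a budget permits solutions of very different sizes. Second, it loses a factor $1/2$ on the quality term, although that term alone can be approximated within $1-1/e$. We close both gaps.

**One knapsack.** We give a polynomial-time algorithm with coefficients exactly $1-1/e$ for quality and $1/2$ for dispersion. Thus the approximation threshold of metric MSD under a budget is $1/2$, and the two terms can be approximated together as well as each can be approximated separately. See row (i) of Table 1.

**A matroid and several knapsacks.** We obtain the same coefficients, up to $\varepsilon$, under a matroid and $m=O(1)$ knapsack constraints. For distances of negative type, the loss on dispersion becomes arbitrarily small. See rows (ii) and (iii).

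**Table 1.** Coefficients of $f(O)$ and $D(O)$ in the guarantee, where $O$ is an optimal solution and $n$ is the size of the ground set.

| | Constraint | Distance | $f(O)$ | $D(O)$ | Time | Reference |
|---|---|---|---|---|---|---|
| (i) | knapsack and cardinality | metric | $1-1/e$ | $1/2$ | polynomial | **Theorem 4.1** |
| (ii) | matroid and $m$ knapsacks | metric | $1-1/e-\varepsilon$ | $1/2-\varepsilon$ | $n^{O(m^2/\varepsilon^4)}$ | **Theorem 4.2** |
| (iii) | matroid and $m$ knapsacks | negative type | $1-1/e-\varepsilon$ | $1-\varepsilon$ | $n^{O(m^2/\varepsilon^4)}$ | **Theorem 4.2** |
| (iv) | matroid | metric | $1/2$ | $1/2$ | polynomial | Borodin et al. (2017) |
| (v) | matroid | negative type | $1-1/e-\varepsilon$ | $1-\varepsilon$ | polynomial for fixed $\varepsilon$ | Cevallos et al. (2017) |

## 2 Related Work

**Metric dispersion and diversification.** Under a cardinality constraint, Ravi et al. (1994) gave a $1/4$-approximation for dispersion, and Hassin et al. (1997) improved it to $1/2$. Abbassi et al. (2013) and Borodin et al. (2017) treated matroid constraints, the latter with a submodular term. Abboud et al. (2022) obtained a $(1-1/e-\varepsilon)$-approximation for cardinality-constrained MSD in quasi-polynomial time. The knapsack question was also raised by Borodin et al. (2014), for a wider class of objectives. We know of no earlier algorithm attaining $1/2$, or $1/2-\varepsilon$, for metric MSD under a budget.

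**Distances of negative type.** Cevallos et al. (2016) gave an approximation scheme for dispersion under a matroid constraint. Their relaxation allows general linear constraints and becomes convex once the cardinality is fixed. We also fix the cardinality, although for general metrics the resulting problem remains non-convex. Cevallos et al. (2017) added a submodular term by local search, obtaining row (v) of Table 1.

**Submodular maximization.** For $f$ alone, the ratio $1-1/e$ is achievable under one knapsack (Sviridenko, 2004). The ratio $1-1/e-\varepsilon$ is achievable under several knapsacks (Kulik et al., 2013), even together with a matroid (Chekuri et al., 2010). We use partial enumeration as in these works.

Our fractional algorithm is a continuous greedy method (Calinescu et al., 2011), with the time-dependent weight on $f$ introduced by Feldman (2021). Ghadiri et al. (2021) applied continuous greedy and swap rounding to dispersion-type objectives over matroids. Sorting by cost and giving up one unit of fractional mass is an idea from Shmoys & Tardos (1993).

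**Lower bounds.** With $d=0$, improving $1-1/e$ by a constant requires superpolynomially many value queries (Nemhauser & Wolsey, 1978), and is NP-hard for explicit coverage functions (Feige, 1998). With $f=0$, improving $1/2$ by a constant in polynomial time is impossible if planted clique is hard (Borodin et al., 2017). The same threshold follows from the Exponential Time Hypothesis (Gao et al., 2022). These bounds hold for unit costs, so they apply to knapsack constraints. For randomized algorithms, the assumptions are understood in their randomized form.

## 3 Preliminaries

Let $N$ be a ground set of size $n$. We identify sets and elements with their indicator vectors. For $x\in\mathbb R_{\ge0}^N$, write $x(A)=\sum_{u\in A}x_u$ and $|x|=x(N)$. Costs are non-negative and extend linearly to vectors. We write $\mathrm{OPT}$ for the largest value of $\varphi$ on a feasible set. Running times suppress polynomial factors in the encoding length.

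**Distances.** A distance is a symmetric function $d:N\times N\to\mathbb R_{\ge0}$ with $d(u,u)=0$. Extend it by
$$d(x,y)=\sum_{u,v}x_uy_v\,d(u,v),\qquad D(x)=\tfrac12d(x,x).$$
Then $D(x+y)=D(x)+d(x,y)+D(y)$.

The distance is a *metric* if it satisfies the triangle inequality. It has *negative type* if $d(z,z)\le0$ whenever $\sum_uz_u=0$. In either case,
$$d(u,v)\le2d(u,w)+2d(v,w).\tag{1}$$
For negative type, this follows by taking $z=\mathbf 1_u+\mathbf 1_v-2\cdot\mathbf 1_w$.

The next inequalities are standard; see Ravi et al. (1994) and Cevallos et al. (2017).

**Lemma 3.1.** *Let $x,y\ge0$ be non-zero. If $d$ is a metric, then $d(x,y)\ge\frac{|x|}{|y|}D(y)$. If $d$ has negative type, then $d(x,y)\ge\frac{|x|}{|y|}D(y)+\frac{|y|}{|x|}D(x)$.*

*Proof.* For the first claim, sum $d(u,v)\le d(u,w)+d(v,w)$ with weights $y_uy_vx_w$. This gives $2|x|D(y)\le2|y|d(x,y)$. For the second, expand $d(z,z)\le0$ with $z=x/|x|-y/|y|$. ∎

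**Submodular functions.** Throughout, $f$ is non-negative, monotone and submodular, and is given by a value oracle. Write $f(A\mid Y)=f(A\cup Y)-f(Y)$.

Let $h$ be a monotone submodular function on $U\subseteq N$ with $h(\varnothing)=0$ and $h(\{u\})\le M$ for all $u\in U$. Its *multilinear extension* is $H(x)=\mathbb E[h(R_x)]$, where $R_x$ contains each $u$ independently with probability $x_u$. We use the following standard facts (Calinescu et al., 2011):
$$\partial_uH(x)=\mathbb E\big[h(R_x\cup\{u\})-h(R_x\setminus\{u\})\big]\in[0,M],\qquad|\partial_u\partial_vH(x)|\le M,\tag{2}$$
$$\langle\nabla H(x),A\rangle\ge h(A)-H(x)\qquad\text{for all }A\subseteq U.\tag{3}$$

**Matroids and rounding.** Matroids are given by independence oracles. Linear functions can be optimized in polynomial time over a matroid base polytope intersected with explicit linear constraints (Grötschel et al., 1988).

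**Theorem 3.2** (Swap rounding; Chekuri et al., 2010). *Given a point $x$ in the base polytope of a matroid, one can sample in polynomial time a base $X$ such that:*

1. *$\mathbb E[X]=x$;*
2. *$\mathrm{Cov}(X_u,X_v)\le0$ for all $u\ne v$;*
3. *$\mathbb E[h(X)]\ge H(x)$ for every submodular $h$ with multilinear extension $H$.*

## 4 Challenges and Results

### 4.1 One Knapsack Constraint

**Density is misleading.** Marginal dispersion increases as the solution grows. This defeats the usual method of guessing $g$ elements and continuing by marginal gain per unit cost.

Take $f=0$, a budget $B>g$, and $B$ unit-cost points at mutual distance $1$. Add a point of cost $B-g$ at distance $2B$ from all others. From any non-empty set of at most $g$ unit-cost points, the greedy rule takes the far point. It ends with value $O(gB)$, whereas $\mathrm{OPT}\ge\binom B2$.

The difficulty is the factor $|x|/|y|$ in Lemma 3.1. We control it by guessing the number of elements in the target solution and imposing that number as an equality constraint.

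**The terms accumulate differently.** In continuous greedy, the guaranteed gain in quality decreases over time, while the guaranteed gain in dispersion increases. We give the two terms separate time-dependent weights. A single potential then yields both optimal coefficients.

**Rounding loses value.** The negative correlations that help a submodular function hurt dispersion. Enforcing the budget causes a further loss. To obtain exactly $1/2$, we guess a set $Y$ of ten elements: three of high quality and seven of large total distance to the target solution. The fractional algorithm recovers all dispersion involving $Y$, although we need only half of it. We show that the other half pays for both losses.

**Main result.** Algorithm 2 combines these steps. It also accommodates a cardinality bound $k$; taking $k=n$ gives the plain knapsack problem.

**Theorem 4.1.** *Let $d$ be a metric, and call $S$ feasible if $c(S)\le B$ and $|S|\le k$. There is a randomized polynomial-time algorithm that always returns a feasible set $S$ and satisfies, for every feasible set $O$,*
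$$\mathbb E[\varphi(S)]\ge\Big(1-\frac1e\Big)f(O)+\frac12D(O).$$
*In particular, it is a $1/2$-approximation in expectation.*

### 4.2 A Matroid and Several Knapsack Constraints

**Large elements.** With several budgets there is no common cost order, so we rely on concentration. This requires elements to be small relative to the *remaining* budgets. We peel off successive layers of large elements, discard a layer of small value, and guess the layers before it.

**Value and overload are correlated.** A rounded solution might be most valuable precisely when it exceeds a budget. We show that a set exceeding the budgets by a factor $\Lambda$ can be thinned to a feasible set retaining almost a $\Lambda^{-2}$ fraction of its value. A second-moment bound on $\Lambda$ then suffices.

**Main result.** Algorithm 3 gives the following guarantee.

**Theorem 4.2.** *Call $S$ feasible if it is independent in a given matroid and $c_j(S)\le B_j$ for $j=1,\dots,m$, where $m\ge1$. Let $\rho=1/2$ in the metric case and $\rho=1$ in the negative-type case. For every $\varepsilon\in(0,1)$, there is a randomized algorithm running in time $n^{O(m^2/\varepsilon^4)}$ that always returns a feasible set $S$ and satisfies, for every feasible set $O$,*
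$$\mathbb E[\varphi(S)]\ge(1-\varepsilon)\Big[\Big(1-\frac1e\Big)f(O)+\rho D(O)\Big].$$

## 5 One Knapsack Constraint

This section proves Theorem 4.1 through Lemmas 5.1, 5.2 and 5.7. Proofs not given here appear in Appendix A.

The algorithm has a fractional subroutine and an outer enumeration. We state the subroutine for both kinds of distance, since Section 6 also uses it. For an integer $T\ge2$, define
$$a_t=(1-1/T)^{T-t},\qquad b_t=\begin{cases}1&\text{in the metric case},\\ T/\max\{t,1\}&\text{in the negative-type case}.\end{cases}$$

> **Algorithm 1: Weighted-Continuous-Greedy**
>
> **Input:** A non-empty polytope $P\subseteq[0,1]^U$ on which $|v|=r>0$ is constant; a function $h$ as in Section 3; a linear function $\ell$; an integer $T\ge2$.
>
> 1. Set $x^0=0$.
> 2. For $t=0,\dots,T-1$:
>    - Estimate $\nabla H(x^t)$ by the average $g^t$ of $T^2$ independent samples, using (2).
>    - Find $v^t\in P$ maximizing $a_{t+1}\langle g^t,v\rangle+\ell(v)+b_{t+1}d(x^t,v)$.
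>    - Set $x^{t+1}=x^t+v^t/T$.
> 3. Return $x^T$.

The output is an average of points of $P$, so it lies in $P$.

> **Algorithm 2: Knapsack-Diversify**
>
> **Input:** $f$, a metric $d$, costs $c$, a budget $B$, and a bound $k\le n$.
>
> 1. Record every feasible set of at most ten elements.
> 2. For every feasible $Y$ with $|Y|=10$, every $r\in\{1,\dots,k-10\}$, and every $L\in\{d(u,Y):u\in N\}$:
>    - Let $U=\{u\notin Y: f(u\mid Y)\le f(Y)/3,\ d(u,Y)\le L\}$.
>    - Let $P=\{x\in[0,1]^U:|x|=r,\ c(x)\le B-c(Y)\}$. Skip this iteration if $P$ is empty.
>    - Obtain $x$ from Algorithm 1 with $h=f(\cdot\mid Y)$, $\ell=\frac45d(\cdot,Y)$ and $T=20n^2$.
>    - Sort $U$ by non-increasing cost, and let $U_j$ consist of its first $j$ elements.
>    - Define $z$ by $z(U_j)=\min\{1,x(U_j)\}$ for all $j$, and set $y=x-z$.
>    - Swap-round $y$ to a set $X$ in the matroid defined by $|X|\le r-1$ and $|X\cap U_j|\le\lfloor x(U_j)\rfloor$ for all $j$.
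>    - Record $Y\cup X$.
> 3. Return the recorded set of largest value.

Here $z$ is the most expensive unit of mass in $x$. In particular, $0\le z\le x$ and $|z|=1$.

**Lemma 5.1.** *Algorithm 2 runs in polynomial time.*

*Proof.* There are $O(n^{12})$ iterations. Each solves $O(n^2)$ linear programs, makes polynomially many value queries, and calls swap rounding once. ∎

**Feasibility analysis.** The prefix constraints replace the budget by a matroid.

**Lemma 5.2.** *The rounding step is well defined, and every recorded set is feasible.*

*Proof.* The sets $U_j$ form a chain. The stated inequalities therefore define a laminar matroid, and together with the bounds $0\le y_u\le1$ they describe its polytope. We have
$$y(U_j)=\max\{0,x(U_j)-1\}\le\lfloor x(U_j)\rfloor,\qquad|y|=r-1.$$
Hence $y$ lies in the base polytope.

Let $\gamma_j$ be the cost of the $j$th element of $U$, with $\gamma_{|U|+1}=0$. Summation by parts gives
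$$c(X)=\sum_j(\gamma_j-\gamma_{j+1})|X\cap U_j|\le\sum_j(\gamma_j-\gamma_{j+1})x(U_j)=c(x)\le B-c(Y).$$
Also, $|Y\cup X|=r+9\le k$. ∎

**Approximation analysis.** We first state the fractional guarantee. The linear term suffers no loss.

**Lemma 5.3.** *Suppose $h(\{u\})\le M$ for all $u\in U$. For every set $A\in P$, the output $x$ of Algorithm 1 satisfies*
$$\mathbb E[H(x)+\ell(x)+D(x)]\ge(1-1/e)h(A)+\ell(A)+\rho_TD(A)-\frac{2n^2M}{T},$$
*where $\rho_T=\frac12(1-\frac1T)$ in the metric case and $\rho_T=1-\frac{1+\ln T}{T}$ in the negative-type case.*

The next lemma bounds the dispersion lost in rounding by a linear function.

**Lemma 5.4.** *Let $X$ be obtained from $x$ by swap rounding. Suppose $w\ge0$ satisfies $d(u,v)\le w_u+w_v$ for all $u\ne v$. Then $\mathbb E[D(X)]\ge D(x)-\langle w,x\rangle$.*

*Proof.* Put $\kappa_{uv}=-\mathrm{Cov}(X_u,X_v)$, which is non-negative for $u\ne v$. Since $|X|$ is constant,
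$$\sum_{v\ne u}\kappa_{uv}=\mathrm{Var}(X_u)\le x_u.$$
Consequently,
$$D(x)-\mathbb E[D(X)]=\frac12\sum_{u\ne v}d(u,v)\kappa_{uv}\le\sum_uw_u\sum_{v\ne u}\kappa_{uv}\le\langle w,x\rangle.\qquad∎$$

Accounting also for the removal of $z$ gives the following bound. It explains the coefficient $4/5$ in Algorithm 2.

**Lemma 5.5.** *In every iteration of Algorithm 2 that is not skipped,*
$$\mathbb E[\varphi(Y\cup X)\mid x]\ge\tfrac23f(Y)+D(Y)+H(x)+\tfrac45d(x,Y)+D(x)-\frac{(r+10)L}{10}.$$

A suitable guess controls the last term.

**Lemma 5.6.** *Let $O$ be feasible with $|O|>10$. There is an iteration $(Y,r,L)$ with $Y\subseteq O$ for which $A=O\setminus Y$ belongs to $P$ and*
$$(r+10)L\le\tfrac{17}{7}\,d(Y,O),\qquad D(A)\le\tfrac n{14}\,d(Y,O).$$

We can now prove the guarantee.

**Lemma 5.7.** *For every feasible $O$, the output $S$ of Algorithm 2 satisfies $\mathbb E[\varphi(S)]\ge(1-1/e)f(O)+\frac12D(O)$.*

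*Proof.* If $|O|\le10$, then $O$ itself is recorded. Otherwise, consider the iteration given by Lemma 5.6. Apply Lemma 5.5, and then Lemma 5.3 with $M=f(Y)/3$ and $T=20n^2$. We obtain $\mathbb E[\varphi(S)]\ge Q_f+Q_d$, where
$$Q_f=\tfrac23f(Y)+(1-1/e)\big(f(O)-f(Y)\big)-\tfrac1{30}f(Y),$$
$$Q_d=D(Y)+\tfrac45d(A,Y)+\tfrac12D(A)-\tfrac{17}{70}d(Y,O)-\frac{D(A)}{40n^2}.$$
Since $\frac23-\frac1{30}=\frac{19}{30}>1-1/e$, we have $Q_f\ge(1-1/e)f(O)$.

For the second quantity, use $d(Y,O)=2D(Y)+d(A,Y)$ and $D(O)=D(Y)+d(A,Y)+D(A)$:
$$\begin{aligned}Q_d&=\tfrac{36}{70}D(Y)+\tfrac{39}{70}d(A,Y)+\tfrac12D(A)-\frac{D(A)}{40n^2}\\&\ge\tfrac12D(O)+\frac{d(Y,O)}{140}-\frac{D(A)}{40n^2}\\&\ge\tfrac12D(O).\end{aligned}$$
The last step uses the second bound of Lemma 5.6. ∎

## 6 A Matroid and Several Knapsack Constraints

This section proves Theorem 4.2 through Lemmas 6.1 and 6.4. Proofs not given here appear in Appendix B.

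Fix the parameters
$$K=\lceil14/\varepsilon\rceil,\qquad\delta=1/K,\qquad\tau=\frac{\delta^3}{4m},\qquad g=4m^2K^4,$$
and write $\Gamma(S)=(1-1/e)f(S)+\rho D(S)$.

> **Algorithm 3: Matroid-Knapsack-Diversify**
>
> **Input:** $f$, $d$, a matroid, costs $c_j$, budgets $B_j$, and $\varepsilon$.
>
> 1. Record every feasible set of at most $g$ elements.
> 2. For every feasible $Y$ with $|Y|\le g$ and every integer $r$ with $K\le r\le n$:
>    - Put $B'_j=B_j-c_j(Y)$.
>    - Let $U$ consist of all $u\notin Y$ such that $Y\cup\{u\}$ is independent and $c_j(u)\le\tau B'_j$ for all $j$.
>    - Let $\mathcal B$ be the family of $r$-element sets $X\subseteq U$ with $Y\cup X$ independent.
>    - Let $P=\{x\in\mathrm{conv}(\mathcal B):c_j(x)\le B'_j\text{ for all }j\}$. Skip this iteration if $P$ is empty.
>    - Obtain $x$ from Algorithm 1 with $h=f(\cdot\mid Y)$, $\ell=d(\cdot,Y)$ and $T=4n^2K^2$.
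>    - Swap-round $x$ to $X\in\mathcal B$. Let $\Lambda$ be the least number at least $1$ with $c_j(X)\le\Lambda B'_j$ for all $j$.
>    - Form $Z$ by keeping each element of $X$ independently with probability $(1-\delta)/\Lambda$.
>    - Record $Y\cup Z$ if it is feasible.
> 3. Return the recorded set of largest value.

If $B'_j=0$, then $c_j$ vanishes on $U$. Such a constraint cannot be violated, and we omit it from the analysis of that iteration.

**Lemma 6.1.** *Algorithm 3 returns a feasible set and runs in time $n^{O(m^2/\varepsilon^4)}$.*

*Proof.* Only feasible sets are recorded, and there are $n^{O(g)}$ iterations. When non-empty, $\mathcal B$ is the family of bases of the matroid obtained by contracting $Y$, restricting to $U$, and truncating to rank $r$. Thus optimization over $P$ and swap rounding take polynomial time. ∎

**Approximation analysis.** The first lemma finds a guess after which the remaining elements are small.

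**Lemma 6.2.** *Every feasible set $O$ contains disjoint sets $Y,A$ such that $|Y|\le g-K$, $\Gamma(Y\cup A)\ge(1-2\delta)\Gamma(O)$, and*
$$c_j(u)\le\tau\big(B_j-c_j(Y)\big)\qquad\text{for all }u\in A\text{ and all }j.$$

The second bounds the cost of restoring feasibility.

**Lemma 6.3.** *Fix an iteration that is not skipped. Let $V=\varphi(Y\cup Z)$ if $Y\cup Z$ is feasible, and $V=0$ otherwise. Then*
$$\mathbb E[V]\ge(1-\delta)^3\,\mathbb E[\varphi(Y\cup X)]-\delta\,\mathrm{OPT}.$$

**Lemma 6.4.** *For every feasible $O$, the output $S$ of Algorithm 3 satisfies $\mathbb E[\varphi(S)]\ge(1-\varepsilon)\Gamma(O)$.*

*Proof.* It suffices to consider a feasible $O$ maximizing $\Gamma$. Since $\Gamma\ge\varphi/2$, we then have $\mathrm{OPT}\le2\Gamma(O)$.

Take $Y,A$ from Lemma 6.2. If $|A|<K$, then $Y\cup A$ is recorded in Step 1, and its value is at least $(1-2\delta)\Gamma(O)$. Otherwise, consider the iteration with this $Y$ and $r=|A|$. In this iteration, $A\in P$.

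Every set $Y\cup\{u\}$ with $u\in U$ is feasible, so Lemma 5.3 applies with $M=\mathrm{OPT}$. Our choice of $T$ gives $2n^2/T\le\delta$. It also gives $\rho_T\ge(1-\delta)\rho$, because $(1+\ln T)/T\le2/\sqrt T\le\delta$. Hence
$$\mathbb E[\varphi(Y)+H(x)+d(x,Y)+D(x)]\ge(1-\delta)\Gamma(Y\cup A)-\delta\,\mathrm{OPT}.$$

Averaging (1) over the third point, with weights $x/r$, shows that $w_u=2d(u,x)/r$ satisfies the hypothesis of Lemma 5.4. Moreover,
$$\langle w,x\rangle=4D(x)/r\le4\delta D(x).$$
Theorem 3.2 and Lemma 5.4 therefore give
$$\mathbb E[\varphi(Y\cup X)\mid x]\ge(1-4\delta)\big(\varphi(Y)+H(x)+d(x,Y)+D(x)\big).$$
Combining these bounds with Lemmas 6.2 and 6.3,
$$\begin{aligned}\mathbb E[\varphi(S)]&\ge(1-\delta)^4(1-4\delta)(1-2\delta)\Gamma(O)-2\delta\,\mathrm{OPT}\\&\ge(1-14\delta)\Gamma(O)\ge(1-\varepsilon)\Gamma(O).\qquad∎\end{aligned}$$

## 7 Conclusion

A knapsack constraint does not change the approximation threshold of metric max-sum diversification, and the optimal coefficients for quality and dispersion can be attained simultaneously. Up to an arbitrarily small loss, this remains true under a matroid and a constant number of budgets.

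Our algorithms are randomized, and their running times are large polynomials. It remains open whether a deterministic algorithm, or one with nearly quadratic running time, can match Theorem 4.1. Another question is whether the loss $\varepsilon$ in the metric case of Theorem 4.2 can be removed.

## References

- Abbassi, Z., Mirrokni, V., and Thakur, M. Diversity maximization under matroid constraints. *KDD*, 2013.
- Abboud, A., Cohen-Addad, V., Lee, E., and Manurangsi, P. Improved approximation algorithms and lower bounds for search-diversification problems. *ICALP*, 2022.
- Borodin, A., Jain, A., Lee, H. C., and Ye, Y. Max-sum diversification, monotone submodular functions, and dynamic updates. *ACM Transactions on Algorithms*, 2017. Preliminary version in *PODS*, 2012.
- Borodin, A., Le, D. T. M., and Ye, Y. Weakly submodular functions. arXiv:1401.6697, 2014.
- Calinescu, G., Chekuri, C., Pál, M., and Vondrák, J. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM Journal on Computing*, 2011.
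- Cevallos, A., Eisenbrand, F., and Zenklusen, R. Max-sum diversity via convex programming. *SoCG*, 2016.
- Cevallos, A., Eisenbrand, F., and Zenklusen, R. Local search for max-sum diversification. *SODA*, 2017.
- Chekuri, C., Vondrák, J., and Zenklusen, R. Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*, 2010.
- Feige, U. A threshold of ln n for approximating set cover. *Journal of the ACM*, 1998.
- Feldman, M. Guess free maximization of submodular and linear sums. *Algorithmica*, 2021.
- Gao, J., Goswami, M., Karthik C. S., Tsai, M.-T., Tsai, S.-Y., and Yang, H.-T. Obtaining approximately optimal and diverse solutions via dispersion. arXiv:2202.10028, 2022.
- Ghadiri, M., Santiago, R., and Shepherd, B. Beyond submodular maximization via one-sided smoothness. *SODA*, 2021.
- Gollapudi, S. and Sharma, A. An axiomatic approach for result diversification. *WWW*, 2009.
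- Grötschel, M., Lovász, L., and Schrijver, A. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- Hassin, R., Rubinstein, S., and Tamir, A. Approximation algorithms for maximum dispersion. *Operations Research Letters*, 1997.
- Kulik, A., Shachnai, H., and Tamir, T. Approximations for monotone and nonmonotone submodular maximization with knapsack constraints. *Mathematics of Operations Research*, 2013.
- Nemhauser, G. L. and Wolsey, L. A. Best algorithms for approximating the maximum of a submodular set function. *Mathematics of Operations Research*, 1978.
- Ravi, S. S., Rosenkrantz, D. J., and Tayi, G. K. Heuristic and special case algorithms for dispersion problems. *Operations Research*, 1994.
- Shmoys, D. B. and Tardos, É. An approximation algorithm for the generalized assignment problem. *Mathematical Programming*, 1993.
- Sviridenko, M. A note on maximizing a submodular set function subject to a knapsack constraint. *Operations Research Letters*, 2004.

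## A Proofs from Section 5

### A.1 Proof of Lemma 5.3

Each $x^t$ lies in $[0,1]^U$ and has $|x^t|=tr/T$. Define the potential
$$\Psi_t=a_tH(x^t)+\ell(x^t)+b_tD(x^t).$$
Then $\Psi_0=0$, and $\Psi_T$ is the quantity to be bounded. Also define
$$G_t(v)=a_{t+1}\langle\nabla H(x^t),v\rangle+\ell(v)+b_{t+1}d(x^t,v),\qquad e_t=\|g^t-\nabla H(x^t)\|_1.$$
Each coordinate of $g^t$ averages $T^2$ unbiased samples from $[0,M]$. Therefore $\mathbb E[e_t]\le nM/T$.

Taylor's theorem and (2) give
$$H(x^{t+1})\ge H(x^t)+\frac1T\langle\nabla H(x^t),v^t\rangle-\frac{n^2M}{2T^2}.$$
Since $D(v^t)\ge0$, we also have $D(x^{t+1})\ge D(x^t)+d(x^t,v^t)/T$. Using $a_{t+1}\le1$, we obtain
$$\Psi_{t+1}\ge a_{t+1}H(x^t)+\ell(x^t)+b_{t+1}D(x^t)+\frac{G_t(v^t)}T-\frac{n^2M}{2T^2}.\tag{4}$$

The choice of $v^t$ and the bound $\|v^t-A\|_\infty\le1$ imply $G_t(v^t)\ge G_t(A)-e_t$. We substitute this into (4) and treat quality and dispersion separately.

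*Quality.* By (3) and the identity $a_t=(1-1/T)a_{t+1}$,
$$a_{t+1}\Big(H(x^t)+\frac1T\langle\nabla H(x^t),A\rangle\Big)\ge a_tH(x^t)+\frac{a_{t+1}}Th(A).$$

*Dispersion.* We claim that
$$b_{t+1}\Big(D(x^t)+\frac1Td(x^t,A)\Big)\ge b_tD(x^t)+s_tD(A),\tag{5}$$
where $s_t=t/T^2$ in the metric case and $s_t=\frac t{(t+1)T}$ in the negative-type case.

Both sides vanish at $t=0$. For $t\ge1$, apply Lemma 3.1 with $|x^t|/|A|=t/T$. The metric case is immediate. In the negative-type case, the left side of (5) is at least
$$\frac T{t+1}\Big(\big(1+\tfrac1t\big)D(x^t)+\frac t{T^2}D(A)\Big)=\frac TtD(x^t)+\frac t{(t+1)T}D(A).$$

Together, these estimates give
$$\Psi_{t+1}-\Psi_t\ge\frac{a_{t+1}}Th(A)+\frac{\ell(A)}T+s_tD(A)-\frac{e_t}T-\frac{n^2M}{2T^2}.$$
Sum over $t=0,\dots,T-1$ and take expectations. The coefficient of $h(A)$ is $1-(1-1/T)^T\ge1-1/e$. In the metric case, $\sum_ts_t=\frac12(1-1/T)$. In the negative-type case,
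$$\sum_ts_t=1-\frac1T\sum_{i=1}^T\frac1i\ge1-\frac{1+\ln T}T.$$
The total expected error is at most $nM/T+n^2M/(2T)\le2n^2M/T$. ∎

### A.2 Proof of Lemma 5.5

Condition on $x$, and put $w_u=d(u,Y)/10$. Averaging the triangle inequality over the ten points of $Y$ gives $d(u,v)\le w_u+w_v$ for all $u,v$.

We have
$$\varphi(Y\cup X)=f(Y)+D(Y)+h(X)+d(X,Y)+D(X).$$
Apply Theorem 3.2 and Lemma 5.4 to $y$. Since $y\le x$, this gives
$$\mathbb E[\varphi(Y\cup X)\mid x]\ge f(Y)+D(Y)+H(y)+d(y,Y)+D(y)-\tfrac1{10}d(x,Y).\tag{6}$$

Recall that $y=x-z$ and $|z|=1$. The definition of $U$ and (2) imply
$$H(y)\ge H(x)-f(Y)/3,\qquad d(y,Y)\ge d(x,Y)-L.$$
Moreover, $D(y)=D(x)-d(z,x)+D(z)\ge D(x)-d(z,x)$, and
$$d(z,x)\le\sum_{u,v}z_ux_v(w_u+w_v)\le\frac{rL}{10}+\frac{d(x,Y)}{10}.$$
Substituting these bounds into (6) proves the lemma. ∎

### A.3 Proof of Lemma 5.6

Choose $o_1,o_2,o_3\in O$ successively, each maximizing the marginal value of $f$ among the elements not yet chosen. Add the seven remaining elements of $O$ with the largest values of $d(\cdot,O)$, and call the resulting set $Y$. Put
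$$A=O\setminus Y,\qquad r=|A|,\qquad L=\max_{u\in A}d(u,Y).$$
Algorithm 2 considers this triple $(Y,r,L)$.

Let $u\in A$. By submodularity and the greedy choice, $f(u\mid Y)$ is at most each of the three chosen marginals. Their sum is at most $f(Y)$, so $f(u\mid Y)\le f(Y)/3$. Hence $A\subseteq U$, and the feasibility of $O$ gives $A\in P$.

The choice of the other seven elements implies
$$d(u,O)\le\tfrac17d(Y,O)\qquad\text{for all }u\in A.\tag{7}$$
Sum $d(u,v)\le d(u,o)+d(v,o)$ over $v\in Y$ and $o\in O$. Since $|O|=r+10$, we obtain
$$(r+10)\,d(u,Y)\le10\,d(u,O)+d(Y,O)\le\tfrac{17}7d(Y,O).$$
Maximizing over $u\in A$ proves the first bound. Summing (7) over $A$ gives $2D(A)\le d(A,O)\le\frac n7d(Y,O)$, which is the second. ∎

## B Proofs from Section 6

### B.1 Proof of Lemma 6.2

Set $O_0=O$. For $i=1,\dots,K$, define
$$L_i=\{u\in O_{i-1}:c_j(u)>\tau c_j(O_{i-1})\text{ for some }j\},\qquad O_i=O_{i-1}\setminus L_i.$$
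The layers $L_i$ are disjoint, and each has at most $m/\tau=4m^2K^3$ elements.

By submodularity,
$$\sum_i\big(f(O)-f(O\setminus L_i)\big)\le\sum_if(L_i\mid L_1\cup\dots\cup L_{i-1})\le f(O).$$
Each pair of elements meets at most two layers, so
$$\sum_i\big(D(O)-D(O\setminus L_i)\big)\le2D(O).$$
Therefore some $i$ satisfies $\Gamma(O\setminus L_i)\ge(1-2/K)\Gamma(O)$.

Take $Y=L_1\cup\dots\cup L_{i-1}$ and $A=O_i$. Then $Y\cup A=O\setminus L_i$, and $|Y|\le(K-1)\cdot4m^2K^3\le g-K$. Finally, for every $u\in A$ and every $j$,
$$c_j(u)\le\tau c_j(O_{i-1})=\tau c_j(O\setminus Y)\le\tau\big(B_j-c_j(Y)\big).\qquad∎$$

### B.2 Proof of Lemma 6.3

*Thinning.* Condition on $X$, and fix an order of its elements. Let $X_{<u}$ be the set of elements preceding $u$. Define non-negative coefficients
$$\alpha_\varnothing=\varphi(Y),\qquad\alpha_{\{u\}}=f(u\mid Y\cup X_{<u})+d(u,Y),\qquad\alpha_{\{u,v\}}=d(u,v).$$
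By submodularity, every $Z\subseteq X$ satisfies
$$\varphi(Y\cup Z)\ge\sum_{I\subseteq Z,\ |I|\le2}\alpha_I,\tag{8}$$
with equality for $Z=X$.

Fix $I\subseteq X$ with $|I|\le2$. The random variable $c_j(Z\setminus I)$ is a sum of independent terms in $[0,\tau B'_j]$. Its mean is at most $(1-\delta)B'_j$, so its variance is at most $\tau(B'_j)^2$. Since $\delta-2\tau\ge\delta/2$, Chebyshev's inequality and a union bound give
$$\Pr\big[c_j(Z\setminus I)>(1-2\tau)B'_j\text{ for some }j\big]\le\frac{4m\tau}{\delta^2}=\delta.$$
Outside this event, $Y\cup Z$ is feasible: it is a subset of the independent set $Y\cup X$, and $c_j(I)\le2\tau B'_j$. The event $I\subseteq Z$ is independent of $Z\setminus I$. Thus
$$\Pr[I\subseteq Z\text{ and }Y\cup Z\text{ is feasible}]\ge(1-\delta)^3/\Lambda^2.$$
By (8) and the bound $V\le\mathrm{OPT}$,
$$(1-\delta)^3\varphi(Y\cup X)\le\Lambda^2\,\mathbb E[V\mid X]\le\mathbb E[V\mid X]+(\Lambda^2-1)\,\mathrm{OPT}.\tag{9}$$

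*Overload.* Now condition only on $x$. By Theorem 3.2, $c_j(X)$ has mean $c_j(x)\le B'_j$ and variance at most
$$\sum_uc_j(u)^2x_u\le\tau(B'_j)^2.$$
Consequently,
$$\mathbb E[(\Lambda-1)^2\mid x]\le\sum_j\frac{\mathrm{Var}(c_j(X)\mid x)}{(B'_j)^2}\le m\tau=\frac{\delta^3}4.$$
Since $\Lambda^2-1=2(\Lambda-1)+(\Lambda-1)^2$ and $\delta\le1/14$, the Cauchy–Schwarz inequality yields
$$\mathbb E[\Lambda^2-1]\le\delta^{3/2}+\delta^3/4\le\delta.$$
Taking expectations in (9) completes the proof. ∎
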